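\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{recover}{Theorem~\ref{thm:cover}}
\newtheorem*{repack}{Theorem~\ref{thm:pack}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\vo}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Short Proofs of the Approximability of Sparse Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two approximation theorems of Pritchard and Chakrabarty. First, covering integer programs with at most $k$ nonzeroes per row admit a $k$-approximation. We round $x$ to $\lfloor kx\rfloor$, capped at the multiplicity bounds, and observe that whenever this fails, one explicit valid inequality cuts off $x$. Second, packing integer programs with at most $k$ nonzeroes per column admit a $(2k^2+2)$-approximation. We obtain the ratio $4k$, which is never larger, by tracking a single quadratic function. Both algorithms are deterministic and handle every $k$ and arbitrary multiplicity constraints directly. Finally, a slightly longer argument lowers the packing ratio to $2k+1$, which determines the integrality gap of the naive LP to within an additive $2$.
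\end{abstract}

\section{Introduction}
How much work does it take to approximate an integer program with a sparse constraint matrix? Pritchard and Chakrabarty~\cite{PC11} proved two main theorems on such programs, one for covering and one for packing. We show that each follows from one short lemma.

We keep their terminology. The data $A,b,c,d$ are nonnegative and rational, and each $d_j$ is an integer or $+\infty$. The \emph{covering integer program} (CIP) and the \emph{packing integer program} (PIP) are
\[
\min\{c\cdot x: Ax\ge b,\ \vz\le x\le d,\ x\in\mathbb Z^n\}
\quad\text{and}\quad
\max\{c\cdot x: Ax\le b,\ \vz\le x\le d,\ x\in\mathbb Z^n\}.
\]
The bounds $x\le d$ are the \emph{multiplicity constraints}, and dropping integrality gives the \emph{naive LP}. Write $a_i$ for row $i$ of $A$, $A_j$ for column $j$, and $\supp(\cdot)$ for the set of nonzero positions of a vector. A program is \emph{$k$-row-sparse} ($k$-RS) if $|\supp(a_i)|\le k$ for all $i$, and \emph{$k$-column-sparse} ($k$-CS) if $|\supp(A_j)|\le k$ for all $j$. The integer $k\ge1$ may be part of the input. We assume that CIPs are feasible and PIPs are bounded, as both conditions are easy to test.

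\subsection{$k$-Row-Sparse Covering IPs}
For set cover, ratio $k$ comes from Hochbaum's rounding at threshold $1/k$~\cite{Ho82}. Carr et al.~\cite{CFLP00} reached the same ratio for general $A$ and $d=\vo$. The full result is due to Pritchard and Chakrabarty and, independently, to Koufogiannakis and Young~\cite{KY13}. We prove it in Section~\ref{sec:cover}.

\begin{theorem}\label{thm:cover}
$k$-RS CIPs with multiplicity constraints can be approximated within ratio $k$ in deterministic polynomial time.
\end{theorem}

The proof in \cite{PC11} rewrites each row, through a case analysis, into one that rounds well. It then adds knapsack-cover inequalities and applies the ellipsoid method. We keep its rounding map and the round-or-cut use of the ellipsoid method, which originates in \cite{CFLP00}. The rewriting and the knapsack-cover inequalities are both replaced by one elementary disjunctive cut in the sense of Balas~\cite{Ba79}. For $d=\vo$ this cut is the classical cover inequality.

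The simplest earlier proof we know is that of \cite{KY13}. It raises variables continuously, maintains an invariant involving a residual cost function, and then implements the process in discrete steps. We share its starting observation: a feasible solution must exceed an infeasible one in some variable of the violated row. (That paper also bases an LP relaxation on this observation.) Written as a linear inequality in the original variables, the observation needs no invariant, residual problem or step size. The price is that we call the ellipsoid method as a black box, whereas the algorithm of \cite{KY13} is elementary and much faster.

\subsection{$k$-Column-Sparse Packing IPs}
The ratio $2k^2+2$ was obtained in \cite{PC11} by iterated relaxation followed by colouring a conflict digraph; it was found independently, up to a constant factor, by Chekuri, Ene and Korula. Bansal et al.~\cite{BKNS12} gave ratios $8k$ and $ek+o(k)$, and Brubach et al.~\cite{BSSX18} gave a randomized algorithm with ratio $2k+o(k)$. When the nonzeroes in each column are equal, ratio $2k$ is known~\cite{Pa11,PP14}.

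The simplest of the general arguments is the $8k$ bound of \cite{BKNS12}. It samples variables at random, separates big entries from small ones, and bounds the probability that a sampled variable is deleted. Derandomization and multiplicities take further steps, and $8k\le 2k^2+2$ holds only for $k\ge4$. Section~\ref{sec:pack} proves the following with no probability, no size classes and no exceptional values of $k$.

\begin{theorem}\label{thm:pack}
$k$-CS PIPs with multiplicity constraints can be approximated within ratio $4k$ in deterministic polynomial time.
\end{theorem}

Since $2k^2+2-4k=2(k-1)^2\ge0$, this contains the packing theorem of \cite{PC11} for every $k$. The plan of scaling down, rounding and deleting comes from \cite{BKNS12}. Our quadratic function is in the spirit of Raghavan's pessimistic estimators~\cite{Ra88} and of the alteration bound for independent sets~\cite[Ch.~3]{AS08}. The step we believe to be new is Lemma~\ref{lem:delete}: in an overloaded row, deleting the least profitable variable never decreases this function.

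The same idea, combined with the fractional local ratio method of Bar-Yehuda et al.~\cite{BHNSS06}, gives a ratio that we have not found in the literature.

\begin{theorem}\label{thm:better}
The ratio in Theorem~\ref{thm:pack} can be lowered to $2k+1$.
\end{theorem}

\subsection{Summary}
Table~\ref{tab} lists the results. The only outside tools in our proofs are polynomial-time linear programming and the ellipsoid method. We do not revisit the secondary results of \cite{PC11} on $k=2$, high width and hardness.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
 & Ratio in \cite{PC11} & Ratio here & Key step\\
\hline
$k$-RS covering & $k$ & $k$ & one cut (Lemma~\ref{lem:cut})\\
$k$-CS packing & $2k^2+2$ & $4k$ & one deletion rule (Lemma~\ref{lem:delete})\\
 & & $2k+1$ & one symmetric matrix (Lemma~\ref{lem:matrix})\\
\hline
\end{tabular}
\caption{The two theorems and their new proofs.}\label{tab}
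\end{table}

\section{$k$-Approximation for $k$-Row-Sparse CIPs}\label{sec:cover}
The \emph{rounding} of a real vector $x\ge\vz$ is the integral vector $z=\min\{d,\lfloor kx\rfloor\}$, taken component-wise. It satisfies $\vz\le z\le d$ and $c\cdot z\le k\,c\cdot x$, so the only thing that can go wrong is a violated row.

\begin{lem}\label{lem:cut}
Suppose that the rounding $z$ of $x$ has $a_i\cdot z<b_i$, and let $T=\{j\in\supp(a_i): z_j<d_j\}$. Then
\begin{equation}\label{eq:cut}
\sum_{j\in T}\frac{y_j}{z_j+1}\ \ge\ 1
\end{equation}
holds for every feasible integral $y$ and fails for $y=x$.
\end{lem}
\begin{proof}
A feasible integral $y$ has $a_i\cdot y>a_i\cdot z$, so $z_j+1\le y_j\le d_j$ for some $j\in\supp(a_i)$; this $j$ lies in $T$ and its term alone is at least $1$. For $y=x$, each of the at most $k$ terms is less than $1/k$, because $z_j=\lfloor kx_j\rfloor$ for $j\in T$.
\end{proof}

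We use the ellipsoid method in the following form. It is the theorem that a point of a rational polyhedron can be found in polynomial time from a separation oracle~\cite[Thm.~6.4.1]{GLS88}, applied to the polyhedron $\{y^*\}$, with the output counted as a last query.

\begin{fact}\label{fact:ell}
There is a deterministic algorithm that, given $n$ and $L$, runs in time polynomial in $n$ and $L$ and queries points $x\in\mathbb Q^n$, with the following guarantee. Let $y^*\in\mathbb Q^n$ have encoding length at most $L$. If each query $x\ne y^*$ is answered by a linear inequality of encoding length at most $L$ that $y^*$ satisfies and $x$ violates, then $y^*$ is one of the queries.
\end{fact}

\begin{recover}
$k$-RS CIPs with multiplicity constraints can be approximated within ratio $k$ in deterministic polynomial time.
\end{recover}
\begin{proof}
Scale $c$ to be integral. Capping all $d_j$ at $\max\{\lceil b_i/A_{i\ell}\rceil: A_{i\ell}>0\}$ preserves the optimum value, so we may take $d$ finite. Fix an optimal solution $y^*$. Then $y^*$ and all the inequalities below have encoding length at most some $L$ that is polynomial in the input size. Run the algorithm of Fact~\ref{fact:ell} up to its time bound, answering a query $x$ as follows.
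\begin{enumerate}
\item If some $x_j<0$, answer $y_j\ge0$.
\item Otherwise, if the rounding $z$ of $x$ violates a row, answer \eqref{eq:cut}.
\item Otherwise, record the feasible solution $z$ and answer $k\,c\cdot y\le c\cdot z-1$.
\end{enumerate}
In each case $x$ violates the answer. If every recorded $z$ had $c\cdot z>k\,c\cdot y^*$, then $y^*$ would satisfy every answer, as both sides are integers. So $y^*$ would never be queried, contradicting Fact~\ref{fact:ell}. Hence the cheapest recorded solution costs at most $k\,c\cdot y^*$.
\end{proof}

\subsection{Integrality Gap Bounds}
Add to the naive LP the inequality \eqref{eq:cut} for every row $i$ and every integral $z$ with $\vz\le z\le d$ that violates it. By Lemma~\ref{lem:cut}, every solution of this relaxation has a feasible rounding, so its integrality gap is at most $k$. Like the proof in \cite{PC11}, ours therefore bounds the gap of a relaxation in the original variables.

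\section{Column-Sparse Packing Integer Programs}\label{sec:pack}
If $d_j=0$, or $A_{ij}>b_i$ for some $i$, then $x_j$ is forced to be $0$ and we remove it. A variable whose column is zero can be optimized on its own. After dropping zero rows and scaling the others, we may thus assume that $b=\vo$, that $d\ge\vo$, that all $A_{ij}\le1$, and that no column is zero.

Let each variable pay a penalty equal to its profit times the load that the other variables put on its rows. The net profit of a real vector $y\ge\vz$ is then
\[
\Phi(y)=\sum_j c_jy_j\Bigl(1-\sum_{i\in\supp(A_j)}\ \sum_{\ell\ne j}A_{i\ell}\,y_\ell\Bigr).
\]
Note that $\Phi(y)\le c\cdot y$, and that $\Phi$ is affine in each coordinate separately.

\begin{lem}\label{lem:delete}
Let $y\ge\vz$, and suppose that row $i$ has $a_i\cdot y>1$ while $A_{i\ell}y_\ell\le1$ for all $\ell$. Among the indices with $A_{ij}y_j>0$, let $j$ minimize $c_jy_j$. Then setting $y_j$ to $0$ does not decrease $\Phi$.
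\end{lem}
\begin{proof}
No variable overloads the row alone, so there is another index $h$ with $A_{ih}y_h>0$, and $c_hy_h\ge c_jy_j$. Setting $y_j$ to $0$ loses the profit $c_jy_j$ and saves all penalty terms containing $y_j$. Those paid by $j$ and $h$ in row $i$ already add up to
\[
c_jy_j\sum_{\ell\ne j}A_{i\ell}y_\ell+c_hy_h\,A_{ij}y_j\ \ge\ c_jy_j\,(a_i\cdot y)\ \ge\ c_jy_j.\qedhere
\]
\end{proof}

\begin{repack}
$k$-CS PIPs with multiplicity constraints can be approximated within ratio $4k$ in deterministic polynomial time.
\end{repack}
\begin{proof}
Let $x$ be an optimum of the naive LP, and start from $y=x/(2k)$. Each row has load at most $1/(2k)$ and each variable meets at most $k$ rows, so $\Phi(y)\ge c\cdot y/2=c\cdot x/(4k)$.

Round the coordinates of $y$ one at a time, each up or down according to which gives the larger $\Phi$. As $\Phi$ is affine in each coordinate, it does not decrease. Now $y$ is integral and $y_j\le\lceil x_j/(2k)\rceil\le\max\{1,x_j\}$. Therefore $y\le d$, and $A_{ij}y_j\le1$ for all $i,j$.

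While some row is violated, apply Lemma~\ref{lem:delete} to it. After at most $n$ deletions $y$ is feasible, and $c\cdot y\ge\Phi(y)\ge c\cdot x/(4k)$.
\end{proof}

This completes the proofs of both main theorems of \cite{PC11}.

\subsection{Improvement to $2k+1$}
In Lemma~\ref{lem:delete}, two variables sharing a row are charged for both of their entries. We record these charges in the symmetric nonnegative matrix $M$ given by
\[
M_{j\ell}=\sum_{i\in\supp(A_j)\cap\supp(A_\ell)}(A_{ij}+A_{i\ell})\ +\ \begin{cases}1/d_j&\text{if }j=\ell,\\0&\text{otherwise,}\end{cases}
\]
where $1/\infty=0$. Its diagonal is positive because no column of $A$ is zero. Let $e_j$ be the $j$th unit vector.

\begin{lem}\label{lem:matrix}
\begin{enumerate}
\item[(a)] If $x\ne\vz$ is feasible for the naive LP, then $(Mx)_j\le2k+1$ for some $j$ with $x_j>0$.
\item[(b)] If $z$ is a feasible integral solution and $z+e_j$ is infeasible, then $(Mz)_j\ge1$.
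\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by averaging from
\[
\sum_jx_j(Mx)_j=2\sum_jx_j\sum_{i\in\supp(A_j)}a_i\cdot x+\sum_j\frac{x_j^2}{d_j}\ \le\ (2k+1)\sum_jx_j .
\]
For (b), if $z_j=d_j$ then $M_{jj}z_j\ge1$. Otherwise $A_{ij}+a_i\cdot z>1$ for some $i\in\supp(A_j)$. Since $A_{ij}\le1$, some $\ell\in\supp(a_i)$ has $z_\ell\ge1$, and so
\[
(Mz)_j\ \ge\sum_{\ell\in\supp(a_i)}(A_{ij}+A_{i\ell})z_\ell\ \ge\ A_{ij}+a_i\cdot z\ >\ 1.\qedhere
\]
\end{proof}

What remains is the fractional local ratio argument of \cite{BHNSS06}, which we write out in full. Local ratio was used in \cite{PP14} for the case of equal nonzeroes in each column.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Let $x$ be an optimum of the naive LP, and discard the variables with $x_j=0$. Apply Lemma~\ref{lem:matrix}(a) repeatedly, each time zeroing the coordinate found. This numbers the variables $1,\dots,n$ so that $\sum_{\ell\ge j}M_{j\ell}x_\ell\le2k+1$ for every $j$. For $\ell=1,\dots,n$ define
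\[
\lambda_\ell=\frac1{M_{\ell\ell}}\max\Bigl\{0,\ c_\ell-\sum_{j<\ell}\lambda_jM_{j\ell}\Bigr\}.
\]
Then $c_\ell\le\sum_{j\le\ell}\lambda_jM_{j\ell}$, with equality when $\lambda_\ell>0$. The nonzero $\lambda_\ell$ solve a nonsingular triangular system with data from $M$ and $c$, so they have polynomial encoding length.

Start from $z=\vz$. For $j=n,\dots,1$, if $\lambda_j>0$, raise $z_j$ to the largest integer that keeps $z$ feasible. At that moment $z_\ell=0$ for $\ell<j$, so Lemma~\ref{lem:matrix}(b) gives $\sum_{\ell\ge j}M_{j\ell}z_\ell\ge1$, and this sum does not change later. Since $z_\ell>0$ only if $\lambda_\ell>0$, we conclude that
\[
c\cdot x\ \le\ \sum_j\lambda_j\sum_{\ell\ge j}M_{j\ell}x_\ell\ \le\ (2k+1)\sum_j\lambda_j
\ \le\ (2k+1)\sum_j\lambda_j\sum_{\ell\ge j}M_{j\ell}z_\ell\ =\ (2k+1)\,c\cdot z.\qedhere
\]
\end{proof}

\section{Open Problems}
For $k$-CS PIPs with all $A_{ij}\le b_i$, the proof of Theorem~\ref{thm:better} bounds the integrality gap of the naive LP by $2k+1$. Bansal et al.~\cite{BKNS12} give a lower bound of $2k-1$, and it would be interesting to know the exact value. For covering, Pritchard and Chakrabarty ask whether the unmodified knapsack-cover LP has gap at most $k$. Our proof avoids that LP and does not answer their question.

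\end{document}
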